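\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\imb}{imb}

\title[A direct proof of the Imbalance Conjecture]{A Short Direct Proof of the Imbalance Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C07}
\keywords{edge imbalance, graphic sequence, degree sequence, split graph}

\begin{document}

\begin{abstract}
The imbalance of an edge is the absolute difference between the degrees of
its ends. The Imbalance Conjecture of Kozerenko and Skochko, settled in 2026,
says that if the edge imbalances of a simple graph are all positive, then they
form the degree sequence of a simple graph. We give a short proof from first
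principles. One count shows that the edges outside any set of $k$ edges have
total imbalance at least $k(\Delta-k)$, where $\Delta$ is the maximum degree.
Using this for a single set, we build the required graph directly. The
Erd\H{o}s--Gallai theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a graph is finite and undirected and has no loops or multiple
edges. With $d_G$ denoting the degree function of a graph $G$, each edge $uv$
has \emph{imbalance}
\[
  \imb_G(uv)=|d_G(u)-d_G(v)|.
\]
Albertson~\cite{Albertson} used the total imbalance to measure how far $G$ is
from being regular. The theorem below was conjectured by Kozerenko and
Skochko~\cite{KSk} and studied further by Kozerenko and Serdiuk~\cite{KSe}.
Schreib and Yavari~\cite{SY} proved it by bounding the truncated sums
$\sum_{e\notin A}\min\{|A|,\imb_G(e)\}$ from below and then applying the
Erd\H{o}s--Gallai theorem~\cite{EG}. They also report an earlier proof by
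Raoui~\cite{Raoui}. We have not seen that text, so our comparisons are
with~\cite{SY}.

Let $M_G$ be the multiset that contains $\imb_G(e)$ once for each edge $e$ of
$G$. A multiset is \emph{graphic} when it lists the vertex degrees of some
graph.

\begin{theorem}[Imbalance Conjecture]\label{thm:main}
If no edge of a graph $G$ has imbalance zero, then $M_G$ is graphic.
\end{theorem}

Our proof is simpler than that of~\cite{SY} in two respects. First, it needs
only a bound on plain, untruncated sums. Comparing two counts of the same
number, $|E(G)|-\Delta$, gives this bound in a few lines, with no positive
parts and no record of where the excluded edges lie. Second, it uses no
criterion for graphic sequences: we write down a graph whose degrees are large
enough and then remove the surplus. A reader who prefers to quote
Erd\H{o}s--Gallai can replace this construction by the brief computation in
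Remark~\ref{rem:EG}.

The idea of taking $\Delta-k$ neighbors of a vertex of maximum degree $\Delta$
and counting the edges that leave them comes from~\cite[Lemma~3.1]{SY}, and our
Lemma~\ref{lem:bound} is a weak form of that lemma. The construction is
assembled from standard devices: the splitting index of Hammer and
Simeone~\cite{HS}, a cyclic assignment of neighbors, and an edge exchange of the
kind used by Tripathi, Venugopalan, and West~\cite{TVW}. No result of these
papers is assumed.

\section{Preliminaries}

For an edgeless graph the theorem is trivial. From now on $G$ has $m\ge1$
edges, all of positive imbalance, and maximum degree $\Delta$. Both ends of an
edge have degree between $1$ and $\Delta$, so every imbalance is at most
$\Delta-1$.

We also need the well-known fact that the total imbalance is even
(see~\cite{Albertson,SY}):
\begin{equation}\label{eq:parity}
  \sum_{e\in E(G)}\imb_G(e)
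  \equiv\sum_{uv\in E(G)}\bigl(d_G(u)+d_G(v)\bigr)
  =\sum_{v}d_G(v)^2
  \equiv 2m \pmod 2.
\end{equation}

\section{An untruncated bound}

\begin{lemma}[Untruncated bound]\label{lem:bound}
If $S$ is a set of $k$ edges of $G$, then
\[
  \sum_{e\in E(G)\setminus S}\imb_G(e)\ge k(\Delta-k).
\]
\end{lemma}

\begin{proof}
We may assume that $r=\Delta-k$ is positive. A vertex $x$ of degree $\Delta$
has a set $R$ of $r$ neighbors $z$ with $xz\notin S$. Each $z\in R$ has at
most $r$ neighbors in $R\cup\{x\}$, so it sends at least $d_G(z)-r$ edges out
of this set. These edges are all distinct, and they are among the $m-\Delta$
edges that miss $x$. Hence
\[
  m-\Delta\ge\sum_{z\in R}\bigl(d_G(z)-r\bigr).
\]
Now $E(G)\setminus S$ consists of the $r$ edges $xz$ with $z\in R$ and of
$m-k-r=m-\Delta$ other edges, each of imbalance at least $1$. Its total
imbalance is therefore at least
\[
  \sum_{z\in R}\bigl(\Delta-d_G(z)\bigr)+\sum_{z\in R}\bigl(d_G(z)-r\bigr)
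  =r(\Delta-r)=k(\Delta-k).\qedhere
\]
\end{proof}

\section{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_1\ge\cdots\ge w_m$ be the imbalances, and let $k\ge1$ be the largest
index with $w_k\ge k-1$. Put $A=\{1,\ldots,k\}$ and $B=\{k+1,\ldots,m\}$.
Then $w_i\ge k-1$ on $A$ and $w_i\le k-1$ on $B$.

\smallskip
\emph{A graph with large enough degrees.}
Make $A$ a clique, and join each $b\in B$ in turn to the next $w_b$ terms of
the periodic sequence $1,\ldots,k,1,\ldots,k,\ldots$\,. Since $w_b<k$, no edge
is repeated. By Lemma~\ref{lem:bound}, the number of terms used is
$\sum_{b\in B}w_b\ge k(\Delta-k)$. So each $a\in A$ has degree at least
$(k-1)+(\Delta-k)=\Delta-1\ge w_a$. We have thus found a graph $H$ on
$A\cup B$ with
\begin{equation}\label{eq:over}
  d_H(a)\ge w_a\quad(a\in A),
  \qquad
  d_H(b)=w_b\quad(b\in B).
\end{equation}

\smallskip
\emph{Removing the surplus.}
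Among all graphs on $A\cup B$ satisfying \eqref{eq:over}, let $H$ have the
fewest edges. It suffices to show that the total surplus
$\sum_i(d_H(i)-w_i)$ is zero. Suppose not. The total is even by
\eqref{eq:parity}, so we can choose $u,v\in A$ that are either distinct, each
with positive surplus, or equal, with surplus at least $2$. Both have degree at
least $k$. Also $uv$ is not an edge, since otherwise we could delete it.

As $u$ has at most $k-1$ neighbors in $A$, it has a neighbor $b\in B$. The set
$N$ consisting of $b$ and its neighbors has $w_b+1\le k$ elements. One of them
is $u$, which is not a neighbor of $v$. Since $d_H(v)\ge k$, some neighbor $c$
of $v$ lies outside $N$. Replace the two edges $ub$ and $vc$ by the new edge
$bc$. This lowers the degrees of $u$ and $v$ by one each (by two if $u=v$) and
changes no other degree. The resulting graph satisfies \eqref{eq:over} and has
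fewer edges than $H$, a contradiction.
\end{proof}

\begin{remark}\label{rem:EG}
The Erd\H{o}s--Gallai theorem~\cite{EG} says that nonnegative integers
$w_1\ge\cdots\ge w_m$ with even sum form a graphic multiset if and only if
\[
  \sum_{i\le t}w_i\le t(t-1)+\sum_{i>t}\min\{t,w_i\}
  \qquad(1\le t\le m).
\]
Lemma~\ref{lem:bound} is enough for this route too. Given $t$, let $j$ be the
largest index such that $j=t$ or $w_j\ge t$. The right side then equals
$t(j-1)+\sum_{i>j}w_i$. The last sum is at least $t(\Delta-j)$: this is trivial
for $j\ge\Delta$, and otherwise follows from the lemma because $j\ge t$. So the
right side is at least $t(\Delta-1)\ge\sum_{i\le t}w_i$.
\end{remark}

\section*{Generative-AI disclosure}

This note was produced by an AI system. Its proofs have not been checked in a
proof assistant.

\begin{thebibliography}{9}

\bibitem{Albertson}
M.~O. Albertson, \emph{The irregularity of a graph},
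Ars Combin. \textbf{46} (1997), 219--225.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai, \emph{Graphs with prescribed degrees of vertices}
(Hungarian), Mat. Lapok \textbf{11} (1960), 264--274.

\bibitem{HS}
P.~L. Hammer and B.~Simeone, \emph{The splittance of a graph},
Combinatorica \textbf{1} (1981), 275--284.

\bibitem{KSe}
S.~Kozerenko and A.~Serdiuk, \emph{New results on imbalance graphic graphs},
Opuscula Math. \textbf{43} (2023), 81--100.

\bibitem{KSk}
S.~Kozerenko and V.~Skochko, \emph{On graphs with graphic imbalance sequences},
Algebra Discrete Math. \textbf{18} (2014), no.~1, 97--108.

\bibitem{Raoui}
A.~A. Raoui, preprint, Zenodo, June 8, 2026; cited as reported in~\cite{SY}.

\bibitem{SY}
J.~A. Schreib and Y.~Yavari, \emph{A proof of the Imbalance Conjecture},
arXiv:2608.09191 (2026).

\bibitem{TVW}
A.~Tripathi, S.~Venugopalan, and D.~B. West, \emph{A short constructive proof of
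the Erd\H{o}s--Gallai characterization of graphic lists},
Discrete Math. \textbf{310} (2010), 843--844.

\end{thebibliography}

\end{document}
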